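\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Gpd}{\mathcal{G}}
\newcommand{\Hpd}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bs}{\mathbf{s}}
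\newcommand{\bt}{\mathbf{t}}
\newcommand{\lv}{\overleftarrow}
\newcommand{\rv}{\overrightarrow}
\newcommand{\Xmult}[1]{\mathfrak{X}^{#1}_{\mathrm{mult}}(\Gpd)}
\newcommand{\Omult}[1]{\Omega^{#1}_{\mathrm{mult}}(\Gpd)}

\begin{document}

\title[The homotopy type of multiplicative forms]{The homotopy type of multiplicative forms\\ on quasi-Poisson groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lang and Liu proved that the multiplicative forms on a Poisson groupoid belong to a DGLA crossed module, which maps to the crossed module of multiplicative multi-vector fields. We extend both objects, with their differentials, to quasi-Poisson groupoids, and show that the resulting $L_\infty$-algebra of forms is canonically isomorphic to an abelian one. Next, we prove that the morphism is a weak equivalence on all open subgroupoids if and only if the quasi-Poisson structure is non-degenerate. Weak equivalence on the whole groupoid is not sufficient. Finally, inverting the morphism gives a Morita invariant bijection between twist classes of non-degenerate quasi-Poisson structures and classes of quasi-symplectic structures. No connectedness assumption is made on the groupoid.
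\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Lie groupoid $\Gpd\rightrightarrows M$ with Lie algebroid $A$ comes with two maps of graded vector spaces,
\begin{align}
\label{introJ} J&:\Omega^\bullet(M)\to \Omult{\bullet}, & J(\gamma)&=s^*\gamma-t^*\gamma,\\
\label{introT} T&:\Gamma(\wedge^\bullet A)\to \Xmult{\bullet}, & T(u)&=\lv{u}-\rv{u}.
\end{align}
The second is a crossed module of graded Lie algebras, and it represents the multi-vector fields on the stack of $\Gpd$ \cite{BCLX}. Suppose that $\Gpd$ carries a multiplicative Poisson structure $P$. Extending a result of Ortiz and Waldron on $1$-forms \cite{OW}, Chen, Lang and Liu \cite[Theorem 4.14]{CLL1} proved that \eqref{introJ} is a DGLA crossed module, and that $\wedge^\bullet P^\sharp$ induces a morphism of DGLA crossed modules from \eqref{introJ} to \eqref{introT}. We call it the \textbf{anchor morphism}.

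For a quasi-Poisson groupoid $(\Gpd,P,\Phi)$, the same authors later made \eqref{introJ} into a graded weak Lie $2$-algebra with a morphism to \eqref{introT} \cite{CLL2}. The unary bracket of that Lie $2$-algebra is $J$ alone, without the de Rham differential, and the relation with quasi-symplectic groupoids is left there for future work.

These results construct the two objects. Our aim is to identify the first up to homotopy and to decide when the second is invertible. Let $\cC$ and $\cV$ be the mapping cones of $J$ and $T$. A quasi-Poisson structure is a Maurer--Cartan element $\pi$ of $\cV$, and the twisted DGLA $\cV_\pi$ governs its deformations.

Our first result, Theorem \ref{main1}, holds for every quasi-Poisson groupoid.
\begin{quote}\itshape
The cone $\cC$, with its total differential, is a cubic $L_\infty$-algebra which is canonically isomorphic to an abelian one. The anchor morphism extends to an explicit $L_\infty$-morphism $\cC\to\cV_\pi$ with two components.
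\end{quote}
When $\Phi=0$, this $L_\infty$-algebra and this morphism are those of \cite{CLL1}.

Call the anchor morphism a \textbf{weak equivalence} if it induces isomorphisms $\ker J\cong\ker T$ and $\coker J\cong\coker T$. In \cite{CLL1} it is observed to be invertible on the $1$-forms of a symplectic groupoid. Our second result, Theorem \ref{main2}, finds the exact condition. It is non-degeneracy in the $1$-shifted sense of \cite{BCLX}, which is much weaker than invertibility of $P^\sharp$.
\begin{quote}\itshape
The anchor morphism is a weak equivalence on every open subgroupoid of $\Gpd$ if and only if $P$ is non-degenerate. In this case $\cV_\pi$ is homotopy abelian.
\end{quote}
The statement fails if one tests only on $\Gpd$ itself (Example \ref{O2}). The delicate direction is ``only if'', because multiplicative forms can be very scarce.

Our third result, Theorem \ref{main3}, comes from inverting the anchor morphism on one cohomology class.
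\begin{quote}\itshape
On any Lie groupoid, non-degenerate quasi-Poisson structures modulo twists are in bijection with quasi-symplectic structures modulo coboundaries. The bijection is compatible with Morita equivalence.
\end{quote}
Such a correspondence was announced in the introduction of \cite{BCLX}, and we have not found a proof of it for arbitrary Lie groupoids. For groupoids integrating a Dirac structure, the two kinds of structures were related in \cite{BIS}. The counterpart in derived geometry is due to \cite{CPTVV,Pr1}; see \cite{Pr2} for its differential-geometric version and \cite{Saf} for a comparison with quasi-Poisson groupoids in the algebraic setting. The compatibility equation and the weight-by-weight argument of Section \ref{Sec:period} are Pridham's. We carry them out inside the two crossed modules, where they yield a closed formula for $\Phi$.

Section \ref{Sec:formal} also builds on ideas known for manifolds. Fiorenza and Manetti \cite{FM} trivialized the Koszul DGLA of a Poisson manifold by exponentiating a contraction, and our isomorphism generalizes theirs; see also \cite{BL,GMS}. Higher Koszul brackets, and non-linear anchors defined by generating functions, are due to Khudaverdian and Voronov \cite{KV1,KV2}. For recent work on Morita invariance of the Lie $2$-algebras involved, see \cite{AC,Ye}.

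Section \ref{Sec:prelim} fixes the formalism, and Section \ref{Sec:cone} develops a calculus on the cones. The three theorems are proved in Sections \ref{Sec:formal}, \ref{Sec:equiv} and \ref{Sec:period}.

\subsection*{List of conventions and notations}
\begin{enumerate}
\item $A=\ker s_*|_M$, with anchor $\rho=t_*$. For $u\in\Gamma(A)$ we have $\rv{u}_g=R_{g*}u$ and $\lv{u}_g=L_{g*}(u-\rho(u))$.
\item $\bs,\bt$ are the source and target maps of a VB-groupoid, such as $T\Gpd\rightrightarrows TM$, $T^*\Gpd\rightrightarrows A^*$, or a direct sum of these.
\item $P^\sharp\alpha=P(\cdot,\alpha)$ for a bivector field $P$, and $B^\flat X=\iota_XB$ for a $2$-form $B$. Our $P^\sharp$, and hence our Koszul bracket, differ by a sign from those of \cite{CLL1}.
\item Repeated indices $i,j$ are summed.
\end{enumerate}

\section{Preliminaries}\label{Sec:prelim}

\subsection{Tensors as functions of odd variables}
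For a manifold $N$, let $\cB(N)=\Gamma(\wedge^\bullet(T^*N\oplus TN))$. In a chart, its elements are polynomials in the degree $1$ variables $\theta^i=dx^i$ and $\xi_i=\partial/\partial x^i$. We allow coefficients in a graded commutative algebra $\Lambda=\mathbb{R}\oplus\fm$, where $\fm$ is a finite-dimensional nilpotent ideal. The symbol $|a|$ denotes the total degree.

Write $\partial_ja$ for the derivative in $x^j$, $a_i$ for the left derivative in $\theta^i$, and $a^i$ for the right derivative in $\xi_i$. The contraction, the de Rham differential and the Schouten bracket are
\[
a\circ b=a^ib_i,\qquad d\alpha=\theta^j\partial_j\alpha,\qquad
[a,b]=a^j\partial_jb-(-1)^{(|a|-1)(|b|-1)}b^j\partial_ja .
\]
For an even multi-vector field $\pi$ this gives $\frac12[\pi,\pi]=\pi^j\partial_j\pi$.

Such a $\pi$ defines an algebra morphism $\pi^\sharp$ on $\cB(N)$, which fixes multi-vector fields and sends $\theta^i$ to $\pi^i$. Dually, an even form $\beta$ defines an algebra morphism $\beta^\flat$, which fixes forms and sends $\xi_i$ to $\beta_i$. For a bivector field $P$, the morphism $P^\sharp$ restricts to $\wedge^\bullet P^\sharp$ on forms. If $a$ has $k$ vector slots and $l$ form slots, then
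\begin{equation}\label{iterate}
\pi^\sharp a=\tfrac1{l!}(\pi\circ\,\cdot\,)^l a,\qquad \beta^\flat a=\tfrac1{k!}(\,\cdot\circ\beta)^k a .
\end{equation}
For every form $\alpha$ we have
\begin{equation}\label{chain0}
[\pi,\pi^\sharp\alpha]=\pi^\sharp\bigl(d\alpha+\tfrac12[\pi,\pi]\circ\alpha\bigr).
\end{equation}
Indeed, both sides are odd derivations along $\pi^\sharp$. They agree on a function $f$ because $\pi^\sharp df=[\pi,f]$, and on $df$ by the Jacobi identity.

\subsection{$L_\infty$-algebras}
We grade an $L_\infty$-algebra $\mathfrak g$ so that Maurer--Cartan elements have degree $2$; the usual degree is one less. The brackets are then graded symmetric maps $\ell_n$ of degree $3-2n$. They are determined by the \textbf{curvature}
\[
Q(x)=\sum_{n\geqslant1}\tfrac1{n!}\ell_n(x,\dots,x),
\]
where $x\in\fm\otimes\mathfrak g$ has degree $2$ and $\fm$ is arbitrary. A DGLA has $Q(x)=dx+\frac12[x,x]$.

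A morphism is a series $f(x)=\sum_{n\geqslant1}\frac1{n!}f_n(x,\dots,x)$ such that
\begin{equation}\label{morphism}
f(x+\tau Q(x))=f(x)+\tau Q'(f(x)),
\end{equation}
where $\tau$ is an extra parameter of degree $-1$. If \eqref{morphism} holds and $f_1$ is invertible, the Jacobi identities for $Q$ imply those for $Q'$. An $L_\infty$-algebra is \textbf{abelian} if $\ell_n=0$ for $n\geqslant2$, and \textbf{homotopy abelian} if it is quasi-isomorphic to an abelian one.

\subsection{Homotopies and non-degeneracy}
All VB-groupoids are over $\Gpd$, and their morphisms cover the identity. A morphism $f:V\to V'$ amounts to a bilinear multiplicative function on $V\oplus V'^*$. We write $f\simeq g$ if the two functions differ by $\bs^*k-\bt^*k$, where $k$ is a bilinear function on the objects. Equivalently, $f$ and $g$ are related by a linear natural isomorphism.

This relation is compatible with sums, compositions and transposes. Homotopic morphisms induce chain homotopic maps of core complexes. See \cite{BCLX,dHO} for these facts. We need the following theorem of del Hoyo and Ortiz.

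\begin{theorem}[\cite{dHO}]\label{dHO}
A morphism of VB-groupoids over $\Gpd$ has a homotopy inverse if and only if it induces a quasi-isomorphism of core complexes at every point of $M$.
\end{theorem}

The core complexes of $T\Gpd$ and $T^*\Gpd$ are $\rho:A\to TM$ and $\rho^*:T^*M\to A^*$. Let $P\in\Xmult2$ and $B\in\Omult2$. Then $P^\sharp$ induces a chain map $(p,-p^*)$ with $p:T^*M\to A$, and $B^\flat$ induces a chain map $(\mu,-\mu^*)$ with $\mu:A\to T^*M$.

\begin{definition}
We call $P$, or $B$, \textbf{non-degenerate} if its chain map is a quasi-isomorphism at every $x\in M$.
\end{definition}

By duality, $P$ is non-degenerate at $x$ exactly when $p:\ker\rho_x^*\to\ker\rho_x$ is bijective.

\section{A calculus on the mapping cones}\label{Sec:cone}

\subsection{The cones}
An element of $\cB(\Gpd)$ with $k$ vector slots and $l$ form slots is a function on the groupoid $(\oplus^kT^*\Gpd)\oplus(\oplus^lT\Gpd)$. It is \textbf{multiplicative} if this function is \cite{BD}. Let $\cB_{\mathrm{mult}}$ be the span of such elements.

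A section $u\in\cB_0:=\Gamma(\wedge^\bullet(T^*M\oplus A))$ has pullbacks $\bs^*u,\bt^*u\in\cB(\Gpd)$. For forms they are the usual pullbacks, and for $u\in\Gamma(\wedge^\bullet A)$ they are $\lv u$ and $\rv u$. Let $\epsilon$ be a variable of degree $-1$, so that $\epsilon^2=0$, and put
\[
\cA=\cB_{\mathrm{mult}}\oplus\epsilon\,\bs^*\cB_0\ \subset\ \mathbb{R}[\epsilon]\otimes\cB(\Gpd),\qquad
\delta(a+\epsilon\,\bs^*u)=\bs^*u-\bt^*u .
\]
Let $\cC\subset\cA$ be the subspace of forms, and $\cV\subset\cA$ that of multi-vector fields. With the differential $\delta$, they are the cones of $J$ and $T$.

The \textbf{weight} of an element is its number of slots. The subspaces of weight at least $k$ form finite filtrations $\cC^{\geqslant k}$ and $\cV^{\geqslant k}$.

\begin{lemma}\label{calculus}
\begin{itemize}
\item[(1)] The space $\cA$ is closed under $\circ$, and
\[\delta(a\circ b)=\delta a\circ b+(-1)^{|a|}a\circ\delta b.\]
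\item[(2)] $(\cV,\delta,[\cdot,\cdot])$ is a DGLA, and $D=\delta+d$ is a differential on $\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
Leaving one vector slot of $a$ open gives a map $\hat a$ with values in $T\Gpd$. Leaving one form slot of $b$ open gives a map $\check b$ with values in $T^*\Gpd$. The value of $a\circ b$ is a signed sum of terms $\langle\hat a(z),\check b(z')\rangle$, where $(z,z')$ runs over the ways of distributing the arguments.

If $a$ is multiplicative, then $\hat a$ is a groupoid morphism, and the same goes for $\check b$. The pairing of $T\Gpd$ with $T^*\Gpd$ is a multiplicative function. Hence $\cB_{\mathrm{mult}}$ is closed under $\circ$.

Let $a$ be multiplicative, and let $\hat a_0$ be the base map of $\hat a$. For $b=\bs^*u$, the term above equals $u(\hat a_0(\bs z),\bs z')$. For $b=\bt^*u$, it is the same expression with $\bt$ in place of $\bs$. Thus $a\circ\bs^*u=\bs^*w$ and $a\circ\bt^*u=\bt^*w$ for one and the same $w\in\cB_0$. This also holds with the two factors exchanged. It proves closure, and it proves the Leibniz rule when exactly one factor contains $\epsilon$.

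Finally, $\bs^*u\circ\bt^*v=0=\bt^*u\circ\bs^*v$, because $t_*$ kills left-invariant vectors and $s_*$ kills right-invariant ones. So for $a=\epsilon\,\bs^*u$ and $b=\epsilon\,\bs^*v$, the right side of the Leibniz rule is $\bigl((-1)^{|u|}+(-1)^{|u|-1}\bigr)\epsilon\,\bs^*u\circ\bs^*v=0$. The left side vanishes since $\epsilon^2=0$. This proves (1).

The Schouten bracket has the same three properties \cite{ILX,BCLX}, so the same check shows that $\cV$ is a DGLA. The claim about $D$ holds because $d$ commutes with pullbacks and anticommutes with $\epsilon$.
\end{proof}

For even $\pi\in\Lambda\otimes\cV$, put
\[
\kappa(\pi)=\delta\pi+\tfrac12[\pi,\pi],\qquad d_\pi=\delta+[\pi,\cdot\,].
\]
As in any DGLA, $d_\pi^2=[\kappa(\pi),\cdot\,]$ and $d_\pi\kappa(\pi)=0$. By \eqref{iterate} and Lemma \ref{calculus}, $\pi^\sharp$ maps $\cC$ to $\cV$, and $\delta\pi^\sharp\alpha=\pi^\sharp(\delta\alpha+\delta\pi\circ\alpha)$. Adding \eqref{chain0}, we obtain
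\begin{equation}\label{chain}
d_\pi\pi^\sharp\alpha=\pi^\sharp\bigl(D\alpha+\kappa(\pi)\circ\alpha\bigr),\qquad\alpha\in\cC .
\end{equation}

\subsection{Quasi-Poisson and quasi-symplectic structures}
An element of degree $2$ in $\cV$ has the form
\[
\pi=P+\phi,\qquad \phi=\epsilon\lv\Phi,\qquad P\in\Xmult2,\quad\Phi\in\Gamma(\wedge^3A).
\]
The equation $\kappa(\pi)=0$ reads $\frac12[P,P]=\rv\Phi-\lv\Phi$ and $[P,\lv\Phi]=0$. It says that $\pi$ is a \textbf{quasi-Poisson structure} \cite{ILX}. We then write $\cV_\pi$ for the DGLA $(\cV,d_\pi,[\cdot,\cdot])$. The anchor morphism is the weight-preserving chain map $P^\sharp:(\cC,\delta)\to(\cV,\delta)$.

Let $Z$ be the degree $1$ part of $\cV^{\geqslant2}$. It consists of the elements $\epsilon\lv u$ with $u\in\Gamma(\wedge^2A)$. For $z\in Z$, the path
\begin{equation}\label{twist}
\pi_\lambda=\pi+\lambda\, d_\pi z+\tfrac{\lambda^2}2[\delta z,z]
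\end{equation}
solves $\dot\pi_\lambda=d_{\pi_\lambda}z$, so it consists of quasi-Poisson structures. Its value at $\lambda=1$ is the \textbf{twist} of $\pi$ by $z$. Twists form an action of the additive group $Z$ \cite{BCLX}. They do not change the homotopy class of $P^\sharp$.

An element $\omega=B+\epsilon\,s^*\eta$ of degree $2$ in $\cC$ is $D$-closed when $dB=t^*\eta-s^*\eta$ and $d\eta=0$. If moreover $B$ is non-degenerate, then $\omega$ is a \textbf{quasi-symplectic structure}; this is equivalent to the definitions in \cite{Xu,BCWZ}. Its class in $H^2(\cC^{\geqslant2},D)$ consists of the pairs $(B+J\gamma,\eta-d\gamma)$ with $\gamma\in\Omega^2(M)$.

\section{The $L_\infty$-algebra of multiplicative forms}\label{Sec:formal}

\subsection{The structure theorem}

\begin{theorem}\label{main1}
Let $\pi=P+\phi$ be a quasi-Poisson structure on $\Gpd$.
\begin{itemize}
\item[(1)] The curvature
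\[
Q(\beta)=D\beta+H_\pi(\beta),\qquad H_\pi(\beta)=\beta^\flat(\pi\circ d\beta)-d(\beta^\flat\pi),
\]
defines an $L_\infty$-algebra $\cC_\pi$ on $\cC$, with $\ell_n=0$ for $n\geqslant4$.
\item[(2)] There is a canonical $L_\infty$-isomorphism from the abelian $L_\infty$-algebra $(\cC,D)$ to $\cC_\pi$ whose linear part is the identity.
\item[(3)] The formula
\[
F(\beta)=\pi^\sharp\bigl(\beta+\tfrac12(\phi\circ\beta)\circ\beta\bigr)
\]
defines an $L_\infty$-morphism $F:\cC_\pi\to\cV_\pi$.
\end{itemize}
\end{theorem}

We first compute $H_\pi$ in a chart. For even $\beta$ and $\pi$ we have $(d\beta)_j=\partial_j\beta-d(\beta_j)$ and $d(\beta^\flat\pi)=\theta^j\beta^\flat(\partial_j\pi)-\beta^\flat(\pi^j)\,d(\beta_j)$. Therefore
\begin{equation}\label{Hlocal}
H_\pi(\beta)=\beta^\flat(\pi^j)\,\partial_j\beta-\theta^j\beta^\flat(\partial_j\pi).
\end{equation}

\begin{remark}
For $P=\frac12P^{ij}\xi_i\xi_j$, Equation \eqref{Hlocal} gives
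\[H_P(\beta)=P^{ij}\beta_i\partial_j\beta-\tfrac12dP^{ij}\beta_i\beta_j=\tfrac12[\beta,\beta]_P,\]
where $[\cdot,\cdot]_P$ is the Koszul bracket. So for $\Phi=0$, the algebra $\cC_\pi$ is the DGLA attached to the crossed module of \cite{CLL1}, and $F$ is its anchor morphism.

In general, the cubic term $H_\phi$ gives a ternary bracket. On multiplicative $1$-forms it is, up to sign,
\[\epsilon\Bigl(d\,\lv\Phi(\Theta_1,\Theta_2,\Theta_3)+\bigl(\iota_{\lv\Phi(\Theta_1,\Theta_2,\cdot)}d\Theta_3+\mathrm{c.p.}\bigr)\Bigr),\]
which is the bracket of \cite{CLL2}. Note that the linear part $\pi^\sharp$ of $F$ differs from $P^\sharp$ by a map $\Omult k\to\Gamma(\wedge^{k+1}A)$. This correction is what makes it commute with the total differentials.
\end{remark}

\subsection{A generating function}
We work on an arbitrary manifold. Let $\omega$ be a form with coefficients in $\fm$, and let $\pi$ be a multi-vector field with coefficients in $\Lambda$, both of degree $2$. We impose no equation on them.

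In a chart, write $\widetilde a=a(\theta+\bar\theta,\xi+\bar\xi)$, where the odd elements $\bar\theta^i$ and $\bar\xi_i$ solve
\begin{equation}\label{critical}
\bar\theta^i=\pi^i(\xi+\bar\xi),\qquad\bar\xi_i=\omega_i(\theta+\bar\theta).
\end{equation}
Since $\fm$ is nilpotent, iteration yields exactly one solution. Define
\[
W=\widetilde\omega+\widetilde\pi-\bar\theta^i\bar\xi_i,\qquad K(\omega,\pi)=W|_{\xi=0},\qquad L(\omega,\pi)=W|_{\theta=0}.
\]
Equations \eqref{critical} say that the expression defining $W$ is stationary in $(\bar\theta,\bar\xi)$. We may therefore hold $\bar\theta$ and $\bar\xi$ fixed when we differentiate $W$. This gives
\begin{equation}\label{envelope}
W_i=\bar\xi_i,\qquad W^i=\bar\theta^i,\qquad
\partial_jW=\widetilde{\partial_j\omega}+\widetilde{\partial_j\pi},\qquad
\dot W=\widetilde{\dot\omega}+\widetilde{\dot\pi},
\end{equation}
where the dot is any first-order variation of $(\omega,\pi)$.

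\begin{lemma}\label{generating}
Let $\beta=K(\omega,\pi)$ and $\pi'=L(\omega,\pi)$.
\begin{itemize}
\item[(1)] Both $\beta$ and $\pi'$ are universal linear combinations of iterated contractions of the weight components of $\omega$ and $\pi$. In particular they do not depend on the chart.
\item[(2)] We have
\begin{align*}
K\bigl(\omega+\tau d\omega,\pi+\tfrac\tau2[\pi,\pi]\bigr)&=\beta+\tau\bigl(d\beta+H_\pi(\beta)\bigr),\\
L\bigl(\omega+\tau d\omega,\pi+\tfrac\tau2[\pi,\pi]\bigr)&=\pi'+\tfrac\tau2[\pi',\pi'].
\end{align*}
\item[(3)] If $\pi=P+\phi$, where $P$ has weight $2$ and $\phi$ is $\epsilon$ times a trivector field, then $\pi'=\pi+F(\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{envelope}, the substitution $a\mapsto\widetilde a$ is $\beta^\flat$ on multi-vector fields when $\xi=0$, and it is $\pi'^\sharp$ on forms when $\theta=0$. Hence $\beta_\lambda=K(\omega,\lambda\pi)$ and $\pi'_\lambda=L(\lambda\omega,\pi)$, which are polynomials in $\lambda$, satisfy
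\[
\dot\beta_\lambda=\beta_\lambda^\flat\pi,\qquad \dot\pi'_\lambda=(\pi'_\lambda)^\sharp\omega,
\]
with initial values $\omega$ and $\pi$. By \eqref{iterate}, these equations determine the Taylor coefficients recursively as iterated contractions.

(2) Take $\dot\omega=\tau\theta^j\partial_j\omega$ and $\dot\pi=\tau\pi^j\partial_j\pi$ in \eqref{envelope}. Then
\[
\dot W=\tau\bigl((\theta^j+\bar\theta^j)\widetilde{\partial_j\omega}+\bar\theta^j\widetilde{\partial_j\pi}\bigr)
=\tau\bigl((\theta^j+\bar\theta^j)\partial_jW-\theta^j\widetilde{\partial_j\pi}\bigr).
\]
At $\xi=0$ we have $\bar\theta^j=\beta^\flat(\pi^j)$, and \eqref{Hlocal} gives the first formula. At $\theta=0$ we have $\bar\theta^j=\pi'^j$, which gives the second.

(3) Let $(\bar\theta,\bar\xi)$ be the solution of \eqref{critical} at $\theta=0$, and put $\vartheta^i=\bar\theta^i-\pi^i(\bar\xi)$. Then $(\pi^i(\bar\xi),\bar\xi_i)$ solves \eqref{critical} at $(\theta,\xi)=(\vartheta,0)$. By uniqueness,
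\[
\beta(\vartheta)=\omega(\bar\theta)+\pi(\bar\xi)-\pi^i(\bar\xi)\bar\xi_i,\qquad \bar\xi_i=\beta_i(\vartheta).
\]
It follows that
\[
\pi'=\beta(\vartheta)+\pi(\xi+\bar\xi)-\pi(\bar\xi)-\vartheta^i\bar\xi_i .
\]
Now $\pi(\xi+\bar\xi)-\pi(\bar\xi)=\pi+\pi^i\bar\xi_i+q(\bar\xi)$, where $q(\bar\xi)$ is the part of $\phi(\xi+\bar\xi)$ that is quadratic in $\bar\xi$.

Since $P^i$ is linear in $\xi$, the elements $\nu^i=\vartheta^i-\pi^i$ are multiples of $\epsilon$. So their products vanish, and
\[
\pi'=\pi+\beta(\vartheta)-\nu^i\beta_i(\vartheta)+q(\bar\xi)=\pi+\pi^\sharp\beta+q(\bar\xi).
\]
As $q$ is also a multiple of $\epsilon$, we may replace $\bar\xi_i=\beta_i(\vartheta)$ in it by $\pi^\sharp\beta_i$. This gives $q(\bar\xi)=\frac12\pi^\sharp((\phi\circ\beta)\circ\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\omega\in\fm\otimes\cC$ have degree $2$. We apply Lemma \ref{generating} on the manifold $\Gpd$, with coefficients in $\Lambda[\epsilon]$. By part (1) of that lemma and Lemma \ref{calculus}, $\beta=K(\omega,\pi)$ lies in $\Lambda\otimes\cC$ and $\pi'=L(\omega,\pi)$ lies in $\Lambda\otimes\cV$.

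The map $1+\tau\delta$ preserves weights and is an automorphism of $\circ$. It therefore commutes with $K$ and $L$. Apply it to Lemma \ref{generating}(2). The second argument becomes $\pi+\tau\kappa(\pi)=\pi$, and we get
\begin{equation}\label{KL}
K(\omega+\tau D\omega,\pi)=\beta+\tau Q(\beta),\qquad
L(\omega+\tau D\omega,\pi)=\pi'+\tau\kappa(\pi').
\end{equation}

Since $\beta^\flat\pi$ is at least quadratic in $\beta$, the series $K(\cdot,\pi)$ has no constant term and its linear part is the identity. The first equation of \eqref{KL} thus shows that $Q$ is an $L_\infty$-structure and that $K(\cdot,\pi)$ is an isomorphism onto it. Moreover $Q$ is at most cubic, because $\pi$ has weight at most $3$. This proves (1) and (2).

The curvature of $\cV_\pi$ is $y\mapsto\kappa(\pi+y)$. So the second equation of \eqref{KL} says that $L(\cdot,\pi)-\pi$ is a morphism $(\cC,D)\to\cV_\pi$. By Lemma \ref{generating}(3), its composite with the inverse of $K(\cdot,\pi)$ is $F$. This proves (3).
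\end{proof}

In particular, deformations of $\pi$ that come from closed forms are unobstructed. Their series can be summed, which extends the gauge transformations of \cite{SW,Bu} to quasi-Poisson groupoids.

\begin{corollary}
Let $\omega=B+\epsilon\,s^*\eta$ be $D$-closed, and suppose that $\id-P^\sharp B^\flat$ has an inverse $S$. Then
\[
P'^\sharp=SP^\sharp,\qquad \lv{\Phi'}=(\wedge^3S)\bigl(\lv\Phi+(\wedge^3P^\sharp)s^*\eta\bigr)
\]
define a quasi-Poisson structure $(P',\Phi')$ on $\Gpd$.
\end{corollary}

\begin{proof}
Replace $\omega$ by $\lambda\omega$, with $\lambda$ a nilpotent parameter of degree $0$. By \eqref{KL}, $L(\lambda\omega,\pi)$ is quasi-Poisson. Modulo $\epsilon$ and at $\theta=0$, the solution of \eqref{critical} is $\xi_i+\bar\xi_i=S\xi_i$ and $\bar\theta^i=SP^\sharp\theta^i$. The second and fourth identities of \eqref{envelope} then show that $L(\lambda\omega,\pi)$ is given by the stated formulas for $\lambda\omega$.

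Evaluated at given points, each axiom of a quasi-Poisson structure is an equality between rational functions of $\lambda$ that are regular at $0$ and at $1$. It holds to all orders at $0$, so it holds at $1$.
\end{proof}

\section{When the anchor morphism is an equivalence}\label{Sec:equiv}

\begin{theorem}\label{main2}
For a quasi-Poisson structure $\pi=P+\phi$ on $\Gpd$, the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is non-degenerate.
\item[(b)] The anchor morphism of every open subgroupoid of $\Gpd$ is a weak equivalence.
\end{itemize}
If they hold, then $\pi^\sharp:(\cC^{\geqslant k},D)\to(\cV^{\geqslant k},d_\pi)$ is a quasi-isomorphism for every $k\geqslant0$. In particular, $F$ is an $L_\infty$-quasi-isomorphism and $\cV_\pi$ is homotopy abelian.
\end{theorem}

\subsection{Non-degeneracy is sufficient}
For a VB-groupoid $V\rightrightarrows E$, let $C_k(V)$ be the two-term complex given by the map $\bs^*-\bt^*$ from $\Gamma(\wedge^kE^*)$ to the multiplicative sections of $\wedge^kV^*$. The weight $k$ parts of $(\cC,\delta)$ and $(\cV,\delta)$ are $C_k(T\Gpd)$ and $C_k(T^*\Gpd)$. The anchor morphism is the pullback along $-P^\sharp$.

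\begin{lemma}\label{homotopy}
Homotopic morphisms $f,g:V\to V'$ induce chain homotopic maps $C_k(V')\to C_k(V)$.
\end{lemma}

\begin{proof}
Let $n$ be a linear natural isomorphism, so that $g(v)=n(\bt v)f(v)n(\bs v)^{-1}$. For multiplicative $a$ this gives $f^*a-g^*a=(\bs^*-\bt^*)n^*a$. Also $n^*(\bs^*u-\bt^*u)=f^*u-g^*u$. Hence $n^*$ is a chain homotopy.
\end{proof}

Assume (a). By Theorem \ref{dHO} and Lemma \ref{homotopy}, the anchor morphism is a homotopy equivalence in each weight. Non-degeneracy passes to open subgroupoids, so (b) follows.

By \eqref{chain}, $\pi^\sharp$ is a chain map. It preserves the finite weight filtrations and induces the anchor morphism on their graded pieces. So it is a quasi-isomorphism on each term of the filtration. Together with Theorem \ref{main1}, this proves the last assertions of Theorem \ref{main2}.

\subsection{Non-degeneracy is necessary}
Assume (b) throughout this subsection. The class of $P$ in $\coker T$ is then the image of some $B\in\Omult2$, which means that $P^\sharp B^\flat P^\sharp\simeq P^\sharp$. Putting $e=P^\sharp B^\flat$, we have
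\begin{equation}\label{idempotent}
eP^\sharp\simeq P^\sharp,\qquad e^2\simeq e .
\end{equation}
We also write $e$ for the induced endomorphism $(p\mu,\,p^*\mu^*)$ of the complex $\rho:A\to TM$.

\begin{lemma}\label{tests}
Let $\Hpd\rightrightarrows U$ be an open subgroupoid.
\begin{itemize}
\item[(1)] If $\gamma\in\Omega^1(U)$ satisfies $s^*\gamma=t^*\gamma$ on $\Hpd$, then $\mu p\gamma=\gamma$.
\item[(2)] If $c$ is a multiplicative function on $\Hpd$, there is $\gamma\in\Omega^1(U)$ such that $dc(u)=dc(p\mu u)+\gamma(\rho u)$ for all $u\in A|_U$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{idempotent} and Lemma \ref{homotopy}, the maps $(-P^\sharp)^*e^*$ and $(-P^\sharp)^*$ agree on the cohomology of $C_1(T\Hpd)$. The second map is injective there, so $e^*$ acts as the identity. On $\ker J$ this is (1). On $\coker J$ it gives $e^*dc-dc=s^*\gamma-t^*\gamma$ for some $\gamma$, and evaluating on $u$ gives (2).
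\end{proof}

Call $x\in M$ \textbf{regular} if $\rho$ has constant rank near $x$. Regular points are dense.

\begin{lemma}\label{regular}
$P$ is non-degenerate at every regular point.
\end{lemma}

\begin{proof}
Let $U$ be a foliation chart for $\rho(A)$ which is a product of two balls. Let $\Hpd$ be the source-connected component of $\Gpd|_U$; its orbits are the plaques.

The $1$-forms pulled back from the space of plaques lie in $\ker J$ and span $\ker\rho^*$. By Lemma \ref{tests}(1), $p$ is injective on $\ker\rho^*$. For such a form $\gamma$ we have $\lv{p\gamma}=\rv{p\gamma}$, so $p\gamma$ commutes with all sections of $A|_U$. Thus $p(\ker\rho^*)$ lies in the centres of the isotropy Lie algebras.

The groupoid $\Hpd$ acts on the vector bundle $\ker\rho$ by conjugation. Choose a frame of this bundle and put $c(g)=\log|\det\Ad_g|$. This function is multiplicative, and $dc(u)=\pm\tr\ad_u$ for $u\in\ker\rho$. Since $\mu u\in\ker\rho^*$, Lemma \ref{tests}(2) gives
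\[\tr\ad_u=\tr\ad_{p\mu u}=0 .\]

Let $r$ be the rank of $\ker\rho$. By the last equation, the action of $A$ on $\wedge^r\ker\rho$ descends to a flat connection along the plaques. This connection has a nowhere vanishing parallel section $v$. As $\Hpd$ is source-connected, $v$ is $\Hpd$-invariant, that is, $v\in\ker T$.

By (b), $v=(\wedge^rp)\gamma$ for some $\gamma\in\ker J$. Such a form is a section of $\wedge^r\ker\rho^*$. Hence $p$ maps $\ker\rho^*$ onto $\ker\rho$.
\end{proof}

To reach the singular points, we split off the part of the core complex on which $e$ vanishes.

\begin{lemma}\label{splitting}
Near any $x\in M$, the complex $\rho:A\to TM$ is a direct sum of two complexes of vector bundles $\rho_0:A_0\to T_0$ and $\rho_1:A_1\to T_1$, such that $e$ is chain homotopic to the projection onto the second.
\end{lemma}

\begin{proof}
Near $x$, write $\rho=\rho'\oplus\rho''$ with $\rho'$ invertible and $\rho''(x)=0$. The first summand is contractible, so $e$ is homotopic to its compression $e''$ to the second. By \eqref{idempotent}, $e''^2-e''$ is null-homotopic. It therefore vanishes at $x$, and near $x$ the eigenvalues of $e''$ are close to $0$ or $1$.

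Let $\psi$ be the holomorphic function equal to $0$ near $0$ and to $1$ near $1$. Then $\psi(e'')$ is a smooth idempotent chain map. It is homotopic to $e''$, because $\psi(\zeta)-\zeta$ is divisible by $\zeta^2-\zeta$. Take for $\rho_0$ its kernel, and for $\rho_1$ the sum of its image and $\rho'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main2}]
Fix $x\in M$ and a small ball $U$ around it on which Lemma \ref{splitting} applies. At regular points $e$ induces the identity on cohomology, by \eqref{idempotent} and Lemma \ref{regular}. So $\rho_0$ is invertible there. Hence $A_0$ and $T_0$ have the same rank, and $f=\det\rho_0$, computed in local frames, is non-zero on a dense subset of $U$. We show in three steps that $f$ has no zeros.

\emph{Step 1.} Let $\cF=\rho\,\Gamma(A|_U)+p^*\Gamma(A^*|_U)$. A quasi-Poisson groupoid determines a quasi-Lie bialgebroid \cite{ILX}, whose double $A\oplus A^*$ is a Courant algebroid \cite{Roy}. The module $\cF$ is the image of its anchor, so $\cF$ is closed under the Lie bracket.

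Modulo maps that factor through $\rho$, the projection onto $T_1$ equals $p^*\mu^*$, and $p^*$ equals $p^*\mu^*p^*$. Therefore
\[
\cF=\Gamma(T_1)\oplus\rho_0\Gamma(A_0).
\]
Thus $\cF$ is generated by $\dim M$ vector fields, whose wedge product is $f$ times a nowhere vanishing multi-vector field. Taking Lie derivatives of this product gives
\begin{equation}\label{ideal}
X(f)\in f\,C^\infty(U)\qquad\text{for all }X\in\cF .
\end{equation}

\emph{Step 2.} By \eqref{ideal}, there is $\chi\in\Gamma(A^*|_U)$ with $\rho(u)f=\chi(u)f$. Let $\Hpd$ be the source-connected component of $\Gpd|_U$. The flow of $\rv u$ preserves $s^*f$, and it multiplies $t^*f$ by the exponential of the integral of $t^*\chi(u)$ along the flow.

It follows that $t^*f=\exp(c)\,s^*f$ for a smooth function $c$ near each point of $\Hpd$. Near a unit this is seen in an exponential chart, and every other point is reached from a unit by finitely many flows. Since $s^*f\neq0$ on a dense set, these local functions agree on overlaps. For the same reason, the resulting function $c$ on $\Hpd$ is multiplicative, and $dc|_A=\chi$.

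\emph{Step 3.} On $A_0$ the map $p\mu$ factors through $\rho$, by Lemma \ref{splitting}. Lemma \ref{tests}(2) thus gives $\gamma\in\Omega^1(U)$ with $\chi(u)=\gamma(\rho_0u)$ for $u\in A_0$. So $df=f\gamma$ on the image of $\rho_0$, and by density on all of $T_0$. Applying \eqref{ideal} to a frame of $T_1$, we conclude that
\[
df\in f\,\Omega^1(U).
\]
Along any path in $U$, the function $f$ therefore solves a linear differential equation. It is not identically zero, so it has no zeros.

Hence $\rho_0(x)$ is invertible, and $e$ induces the identity on $\ker\rho_x$ and on $\coker\rho_x$. This says that $p\mu=\id$ on $\ker\rho_x$ and $\mu p=\id$ on $\ker\rho_x^*$. So $P$ is non-degenerate at $x$.
\end{proof}

\begin{example}\label{O2}
The open subgroupoids cannot be omitted from (b). Take $\Gpd=O(2)$ over a point, with $\pi=0$. In weight $0$ the anchor morphism is the identity, and in weights above $1$ all spaces vanish. In weight $1$, multiplicative forms are $\Ad$-invariant covectors, so they vanish. Also $\ker T=A^{\Gpd}=0$, and $\coker T=H^1(\Gpd,A)=0$ by compactness. Thus the anchor morphism of $\Gpd$ is a weak equivalence, although $P$ is degenerate.
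\end{example}

If $\Gpd$ has one non-degenerate quasi-Poisson structure, then all its other quasi-Poisson structures, degenerate or not, are described by forms.

\begin{corollary}
Let $\pi$ be non-degenerate. Then $\beta\mapsto\pi+F(\beta)$ is a bijection from equivalence classes of Maurer--Cartan elements of $\cC_\pi^{\geqslant2}$ to twist classes of quasi-Poisson structures on $\Gpd$.
\end{corollary}

\begin{proof}
Filter $\cC_\pi^{\geqslant2}$ and $\cV_\pi^{\geqslant2}$ by weight minus one. These filtrations are finite and start at $1$, and the brackets and $F$ respect them. By \cite{DR}, a filtered $L_\infty$-morphism whose linear part is a quasi-isomorphism on each term of the filtration is bijective on equivalence classes of Maurer--Cartan elements. Theorem \ref{main2} verifies this hypothesis. Equivalences in $\cV_\pi^{\geqslant2}$ are exactly the twists.
\end{proof}

\section{Quasi-symplectic groupoids}\label{Sec:period}

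\subsection{The period class}
Let $\sigma$ be the operator on $\cV$ that multiplies elements of weight $k$ by $k-1$. It commutes with $\delta$ and is a derivation of the bracket. Hence
\begin{equation}\label{euler}
d_\pi(\sigma\pi)=\sigma\kappa(\pi).
\end{equation}
For a quasi-Poisson structure, $\sigma\pi=P+2\phi$ is therefore a cocycle. If $P$ is non-degenerate, Theorem \ref{main2} gives a unique class
\[\per(\pi)\in H^2(\cC^{\geqslant2},D)\]
which $\pi^\sharp$ maps to the class of $\sigma\pi$. Explicitly, a closed element $\omega$ represents $\per(\pi)$ if and only if
\begin{equation}\label{compatible}
\pi^\sharp\omega-\sigma\pi=d_\pi h\qquad\text{for some }h\in Z .
\end{equation}
This is the compatibility condition of \cite{Pr1}.

\begin{theorem}\label{main3}
Let $\Gpd$ be any Lie groupoid.
\begin{itemize}
\item[(1)] The map $\per$ is a bijection from twist classes of non-degenerate quasi-Poisson structures to classes of quasi-symplectic structures in $H^2(\cC^{\geqslant2},D)$.
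\item[(2)] Let $\varphi:\Gpd'\to\Gpd$ be the projection from the pullback of $\Gpd$ along a surjective submersion. If a quasi-Poisson structure $\pi'$ on $\Gpd'$ is $\varphi$-related to a non-degenerate $\pi$, then $\pi'$ is non-degenerate and $\per(\pi')=\varphi^*\per(\pi)$.
\end{itemize}
\end{theorem}

Morita transfer of quasi-Poisson structures is defined in \cite{BCLX} through such projectable elements. So the bijection depends only on the differentiable stack.

Fix a $D$-closed element $\omega=B+\epsilon\,s^*\eta$. For any even $\pi$, put
\[
R(\pi)=\pi^\sharp\omega-\sigma\pi,\qquad N_\pi y=\pi^\sharp(y\circ\omega)-\sigma y .
\]
The operator $N_\pi$ is the derivative of $R$ at $\pi$. By \eqref{chain} and \eqref{euler},
\begin{equation}\label{master}
d_\pi R(\pi)=N_\pi\kappa(\pi).
\end{equation}
For $\pi=P+\phi$, the operator $N_\pi$ does not lower weights, and its weight-preserving part is
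\[Ny=P^\sharp(y\circ B)-\sigma y .\]
On multiples of $\epsilon$ we have $N_\pi=N$.

\begin{lemma}\label{transport}
Let $\pi$ be quasi-Poisson, and let $(\pi,h)$ satisfy \eqref{compatible}. Define $\pi_\lambda$ by \eqref{twist}, and define $h_\lambda\in Z$ by $h_0=h$ and $\dot h_\lambda=N_{\pi_\lambda}z$. Then $(\pi_\lambda,h_\lambda)$ satisfies \eqref{compatible} for all $\lambda$.
\end{lemma}

\begin{proof}
We drop the subscript $\lambda$. Apply \eqref{master} to $\pi+\tau z$, with $\tau$ an odd parameter. The coefficient of $\tau$ gives
\[N_\pi d_\pi z=d_\pi N_\pi z-[z,R(\pi)].\]
The left side is the $\lambda$-derivative of $R(\pi)$. Since $[z,h]=0$, the $\lambda$-derivative of $d_\pi h$ is
\[d_\pi N_\pi z+[d_\pi z,h]=d_\pi N_\pi z-[z,d_\pi h].\]
So the polynomial $r=R(\pi)-d_\pi h$ solves $\dot r=-[z,r]$ with initial value $0$. Hence $r=0$.
\end{proof}

Suppose now that $e=P^\sharp B^\flat\simeq\id$. In terms of the multiplicative tensor $\hat e=\theta^i\,e(\xi_i)$, this means that
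\[
\hat e=\theta^i\xi_i+\delta w\qquad\text{for some } w\in\epsilon\,\bs^*\Gamma(T^*M\otimes A).
\]
We have $P^\sharp(y\circ B)=y\circ\hat e$, and contraction with $\theta^i\xi_i$ multiplies $y$ by its weight. Lemma \ref{calculus} therefore gives
\begin{equation}\label{Nid}
Ny=y+y\circ\delta w=y+(-1)^{|y|}\bigl(\delta(y\circ w)-\delta y\circ w\bigr).
\end{equation}
So $N$ is a chain map of $(\cV,\delta)$ which is homotopic to the identity.

\begin{proposition}\label{uniquePhi}
Let $P\in\Xmult2$ and $h\in Z$ satisfy $P^\sharp B^\flat\simeq\id$ and $(\wedge^2P^\sharp)B-P=\delta h$. There is exactly one $\phi=\epsilon\lv\Phi$ such that $\pi=P+\phi$ is quasi-Poisson and $(\pi,h)$ satisfies \eqref{compatible}. It is
\begin{equation}\label{Phi}
\phi=[P,h]-\epsilon\,(\wedge^3P^\sharp)s^*\eta-\tfrac12[P,P]\circ w .
\end{equation}
\end{proposition}

\begin{proof}
Write the weight $k$ part of $\cV$ as $\delta:Y_k\to X_k$, where $Y_k$ consists of the multiples of $\epsilon$. Since $N$ is a quasi-isomorphism, its cone
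\begin{equation}\label{exact}
0\to Y_k\xrightarrow{(N,\,\delta)}Y_k\oplus X_k\xrightarrow{(\delta,\,-N)}X_k\to0
\end{equation}
is exact.

For any $\phi\in Y_3$ and $\pi=P+\phi$, the weight $2$ part of $R(\pi)-d_\pi h$ vanishes by assumption. What remains is
\[
R(\pi)-d_\pi h=N\phi+r_0,\qquad r_0=\epsilon\,(\wedge^3P^\sharp)s^*\eta-[P,h].
\]
Applying $d_\pi$ and using \eqref{master}, we get
\begin{equation}\label{bianchi}
d_\pi(N\phi+r_0)=N_\pi\kappa(\pi)-[\kappa(\pi),h].
\end{equation}
For $\phi=0$, the weight $3$ part of this identity is $\delta r_0=N(\frac12[P,P])$. By \eqref{exact}, there is exactly one $\phi\in Y_3$ with
\[
N\phi=-r_0,\qquad\delta\phi=-\tfrac12[P,P].
\]
The first equation is \eqref{compatible}, and the second is the weight $3$ part of $\kappa(\pi)=0$. This proves uniqueness, and \eqref{Nid} gives \eqref{Phi}.

For this $\phi$, the element $\kappa(\pi)=[P,\phi]$ lies in $Y_4$. Equation \eqref{bianchi} reduces to $N\kappa(\pi)=0$. The weight $4$ part of $d_\pi\kappa(\pi)=0$ is $\delta\kappa(\pi)=0$. By \eqref{exact} again, $\kappa(\pi)=0$.
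\end{proof}

\subsection{Proof of the correspondence}
\begin{proof}[Proof of Theorem \ref{main3}]
(1) Let $\pi$ be non-degenerate and let $\omega$ represent $\per(\pi)$. The weight $2$ part of \eqref{compatible} says that $P^\sharp B^\flat P^\sharp\simeq P^\sharp$. By Theorem \ref{dHO}, $B^\flat$ is then a homotopy inverse of $P^\sharp$. So $\omega$ is quasi-symplectic. By Lemma \ref{transport}, twists do not change $\per(\pi)$.

For surjectivity, let $\omega$ be quasi-symplectic. By Theorem \ref{dHO}, $B^\flat$ has a homotopy inverse $g$. Since $B$ is skew-symmetric, $-g^*$ is another one, and so is $P^\sharp:=\frac12(g-g^*)$. Thus $P$ is a non-degenerate multiplicative bivector field with $P^\sharp B^\flat P^\sharp\simeq P^\sharp$. Skew-symmetrizing the homotopy gives $h\in Z$ with $(\wedge^2P^\sharp)B-P=\delta h$. Proposition \ref{uniquePhi} now yields $\pi$ with $\per(\pi)=[\omega]$.

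For injectivity, let $(\pi,h)$ and $(\pi',h')$ satisfy \eqref{compatible} with the same $\omega$, where $\pi$ and $\pi'$ are non-degenerate. Both $P^\sharp$ and $P'^\sharp$ are homotopy inverses of $B^\flat$, so $P'-P\in\delta Z$. After twisting $\pi$ and applying Lemma \ref{transport}, we may assume that $P=P'$.

Then $z=h'-h$ satisfies $\delta z=0$, and $Nz=z$ by \eqref{Nid}. The twist by $z$ leaves $P$ unchanged, and by Lemma \ref{transport} it replaces $h$ with $h+z=h'$. The uniqueness in Proposition \ref{uniquePhi} shows that this twist of $\pi$ is $\pi'$.

(2) The morphism $\varphi$ identifies the spaces $\ker\rho$ and $\ker\rho^*$ of the two groupoids, and it intertwines the two maps $p$. So $\pi'$ is non-degenerate.

Let $\cV'_{\mathrm{proj}}$ be the DGLA of $\varphi$-projectable elements in the cone of $\Gpd'$. The projection $\cV'_{\mathrm{proj}}\to\cV$ is a quasi-isomorphism for $\delta$ in each weight \cite[Section 2.2]{BCLX}. By the weight filtration, it is also a quasi-isomorphism for $d_{\pi'}$ and $d_\pi$ on the parts of weight at least $2$.

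Let $\omega$ represent $\per(\pi)$. The cocycle $\pi'^\sharp\varphi^*\omega-\sigma\pi'$ is projectable, and its projection $\pi^\sharp\omega-\sigma\pi$ is exact. Hence it is exact itself, so $\varphi^*\omega$ represents $\per(\pi')$.
\end{proof}

\begin{example}
If $B^\flat$ is invertible, we may take $P^\sharp=(B^\flat)^{-1}$ and $h=w=0$. Then \eqref{Phi} becomes $\Phi=-(\wedge^3p)\eta$. For $\eta=0$ we recover the Poisson structure of a symplectic groupoid.
\end{example}

\begin{example}
Let $G$ be a Lie group, not necessarily connected, with an invariant inner product on its Lie algebra. Its conjugation groupoid is quasi-symplectic \cite{Xu}, although the $2$-form is not invertible in general. Theorem \ref{main3} attaches to it a unique twist class of non-degenerate quasi-Poisson structures. By Theorem \ref{main2}, their deformation DGLAs are homotopy abelian, so all their formal deformations are unobstructed.
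\end{example}

For degenerate $P$, Theorem \ref{main1} still determines $\cC_\pi$. We do not describe the kernel and cokernel of the map induced by $F$ on cohomology in that case.

\begin{thebibliography}{99}

\bibitem{AC} D. \'Alvarez and M. Cueca, \emph{Homological vector fields over differentiable stacks}, arXiv:2403.14871.

\bibitem{BCLX} F. Bonechi, N. Ciccoli, C. Laurent-Gengoux and P. Xu, \emph{Shifted Poisson structures on differentiable stacks}, Int. Math. Res. Not. (2022), arXiv:1803.06685.

\bibitem{BL} C. Braun and A. Lazarev, \emph{Homotopy BV algebras in Poisson geometry}, arXiv:1304.6373.

\bibitem{Bu} H. Bursztyn, \emph{On gauge transformations of Poisson structures}, Lecture Notes in Phys. \textbf{662}, Springer, 2005.

\bibitem{BCWZ} H. Bursztyn, M. Crainic, A. Weinstein and C. Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math. J. \textbf{123} (2004).

\bibitem{BD} H. Bursztyn and T. Drummond, \emph{Lie theory of multiplicative tensors}, Math. Ann. \textbf{375} (2019), arXiv:1705.08579.

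\bibitem{BIS} H. Bursztyn, D. Iglesias Ponte and P. \v{S}evera, \emph{Courant morphisms and moment maps}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. \textbf{10} (2017).

\bibitem{CLL1} Z. Chen, H. Lang and Z. Liu, \emph{Multiplicative forms on Poisson groupoids}, arXiv:2201.06242.

\bibitem{CLL2} Z. Chen, H. Lang and Z. Liu, \emph{The weak Lie $2$-algebra of multiplicative forms on a quasi-Poisson groupoid}, arXiv:2302.01294.

\bibitem{dHO} M. del Hoyo and C. Ortiz, \emph{Morita equivalences of vector bundles}, Int. Math. Res. Not. (2020).

\bibitem{DR} V. Dolgushev and C. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015).

\bibitem{FM} D. Fiorenza and M. Manetti, \emph{Formality of Koszul brackets and deformations of holomorphic Poisson manifolds}, Homology Homotopy Appl. \textbf{14} (2012), arXiv:1109.4309.

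\bibitem{GMS} M. Gualtieri, M. Matviichuk and G. Scott, \emph{Deformation of Dirac structures via $L_\infty$ algebras}, Int. Math. Res. Not. (2020).

\bibitem{ILX} D. Iglesias Ponte, C. Laurent-Gengoux and P. Xu, \emph{Universal lifting theorem and quasi-Poisson groupoids}, J. Eur. Math. Soc. \textbf{14} (2012), arXiv:math/0507396.

\bibitem{KV1} H. Khudaverdian and Th. Voronov, \emph{Higher Poisson brackets and differential forms}, arXiv:0808.3406.

\bibitem{KV2} H. Khudaverdian and Th. Voronov, \emph{Thick morphisms, higher Koszul brackets, and $L_\infty$-algebroids}, arXiv:1808.10049.

\bibitem{OW} C. Ortiz and J. Waldron, \emph{On the Lie $2$-algebra of sections of an $\mathcal{LA}$-groupoid}, arXiv:1703.09791.

\bibitem{Pr1} J. P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. \textbf{10} (2017).

\bibitem{Pr2} J. P. Pridham, \emph{An outline of shifted Poisson structures and deformation quantisation in derived differential geometry}, arXiv:1804.07622.

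\bibitem{Roy} D. Roytenberg, \emph{Quasi-Lie bialgebroids and twisted Poisson manifolds}, Lett. Math. Phys. \textbf{61} (2002).

\bibitem{Saf} P. Safronov, \emph{Poisson-Lie structures as shifted Poisson structures}, arXiv:1706.02623.

\bibitem{SW} P. \v{S}evera and A. Weinstein, \emph{Poisson geometry with a $3$-form background}, Progr. Theoret. Phys. Suppl. \textbf{144} (2001).

\bibitem{Xu} P. Xu, \emph{Momentum maps and Morita equivalence}, J. Differential Geom. \textbf{67} (2004).

\bibitem{Ye} T. Ye, \emph{On the Morita transfer of quasi-Poisson structures}, arXiv:2612.01488.

\end{thebibliography}

\end{document}
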